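# The eight-vertex Yang–Baxter operator conserves charge in a basis of product vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin and Rowell showed that the constant eight-vertex Yang–Baxter operator and a certain charge-conserving operator give isomorphic braid group representations on every number of strands. We give a short proof by writing down a basis of product vectors in which the first representation equals the second. The only computation is to apply one $4\times4$ matrix to four vectors. The proof also removes their hypothesis $x^4\ne1$. We then deduce their classification theorem in rank two.

## 1. The theorem and previous work

Let $V=\mathbb C^N$, with standard basis $|0\rangle,\dots,|N-1\rangle$. For an operator $M$ on $V\otimes V$ and $1\le k<n$, write
$$M_k=I^{\otimes(k-1)}\otimes M\otimes I^{\otimes(n-k-1)}\in\operatorname{End}(V^{\otimes n}).$$
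A *Yang–Baxter operator* (YBO) of rank $N$ is an invertible $M$ with $M_1M_2M_1=M_2M_1M_2$. It defines a representation $\sigma_k\mapsto M_k$ of each braid group $B_n$.

Two YBOs are *$\infty$-equivalent* if these representations are isomorphic for every $n$. They are *locally equivalent* if they are conjugate by $Q\otimes Q$ for some $Q\in GL(V)$, and this implies $\infty$-equivalence. An operator $M$ is *charge-conserving* if $M|ij\rangle\in\operatorname{span}(|ij\rangle,|ji\rangle)$ for all $i,j$.

For $N=2$, order the basis of $V\otimes V$ as $|00\rangle,|01\rangle,|10\rangle,|11\rangle$. For $x\in\mathbb C^\times$ put $\alpha=(1-x^2)/2$ and
$$
R(x)=\begin{pmatrix}1&0&0&0\\0&1-x^2&x^2&0\\0&1&0&0\\0&0&0&-x^2\end{pmatrix},\qquad
S(x)=\begin{pmatrix}\alpha+x&0&0&\alpha\\0&\alpha&1-\alpha&0\\0&1-\alpha&\alpha&0\\\alpha&0&0&\alpha-x\end{pmatrix}.
$$
The first is a charge-conserving YBO. The second is, up to a scalar, the eight-vertex solution in Hietarinta's classification [Hie].

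**Theorem 1.** *For every $x\in\mathbb C^\times$, the operators $R=R(x)$ and $S=S(x)$ are $\infty$-equivalent. Explicitly, choose $a,b\in\mathbb C$ with $a^2=1+x$ and $b^2=1-x$, and put*
$$v_0=\begin{pmatrix}a\\b\end{pmatrix},\qquad v_1=\begin{pmatrix}b\\a\end{pmatrix},\qquad g=\begin{pmatrix}x&0\\0&-x\end{pmatrix}.$$
*Then for every $n$ the linear map*
$$T_n|i_1\cdots i_n\rangle=v_{i_1}\otimes g^{i_1}v_{i_2}\otimes g^{i_1+i_2}v_{i_3}\otimes\cdots\otimes g^{i_1+\cdots+i_{n-1}}v_{i_n}\tag{1}$$
*is invertible and satisfies $S_kT_n=T_nR_k$ for $1\le k<n$.*

### Previous proofs

The equivalence for $x^4\ne1$ is Proposition 3.3 of Martin and Rowell [MR], which they call their main result [MR, §4]. They define two sequences of intertwiners $D_n,P_n$ by a coupled block recursion. The inductive step expands the recursion twice and checks sixteen block identities for $D_n$, and a similar calculation is needed for $P_n$. Invertibility of the intertwiners is checked there only for $n=1$.

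Most cases can also be extracted from earlier work of Hinrichsen [Hin] on the XY spin chain. In terms of Pauli matrices, let
$$h(\eta,q)=\eta\,X\otimes X+\eta^{-1}\,Y\otimes Y+q\,Z\otimes I+q^{-1}\,I\otimes Z.$$
Using a Jordan–Wigner transformation and a time-ordered exponential of fermion operators, he conjugates all the $h(\eta,q)_k$ simultaneously to the $h(q,\eta)_k$, provided $(q/\eta)^n\ne-1$. Now $S(x)=\alpha I+\frac x2h(x^{-1},1)$, and $h(1,x^{-1})$ is charge-conserving. After a diagonal rescaling, this gives the equivalence on $n$ strands when $x^n\ne-1$.

I know of no other proof in the literature.

### What is new

The new ingredient is the product formula (1). It reduces the theorem to four vector identities in $\mathbb C^4$, and it makes invertibility immediate. The proof uses no outside result.

The proof is also uniform in $x$ and $n$. In particular it covers $x=\pm i$, which is excluded in [MR] and, already for $n=2$, in [Hin]. At these values $S-I$ is nonzero and nilpotent, so a comparison of characters would not suffice.

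Section 2 contains the whole proof. Section 3 deduces the rank-two classification theorem [MR, Theorem 4.2].

The form of (1) has precedents. Product vectors depending on a height function go back to Baxter's vertex–face correspondence [Bax]. Twisting each letter by the letters on one side of it is the idea of the "guitar map" for set-theoretic solutions [ESS, LV]. The lemma below is a linear version of that idea. Its case with all $g_i$ equal is the Doikou–Smoktunowicz move [DS], combined with a local change of basis. Its case with $v_i=|i\rangle$ and diagonal $g_i$ is the construction in [MR, Theorem 3.4].

## 2. Proof of Theorem 1

**Lemma.** *Let $R,S$ be operators on $V\otimes V$, with $R$ charge-conserving. Let $v_0,\dots,v_{N-1}$ be a basis of $V$, and let $g_0,\dots,g_{N-1}\in GL(V)$ commute with each other. Suppose that*

1. *$S$ commutes with every $g_i\otimes g_i$;*
2. *$SF=FR$, where $F|ij\rangle=v_i\otimes g_iv_j$.*

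*Then the map*
$$T_n|i_1\cdots i_n\rangle=v_{i_1}\otimes g_{i_1}v_{i_2}\otimes\cdots\otimes g_{i_1}\cdots g_{i_{n-1}}v_{i_n}$$
*is invertible, and $S_kT_n=T_nR_k$ for $1\le k<n$.*

*Proof.* The map $T_1$ is invertible, and
$$T_n(|i\rangle\otimes\xi)=v_i\otimes g_i^{\otimes(n-1)}T_{n-1}\xi .$$
By induction the image of $T_n$ contains $v_i\otimes V^{\otimes(n-1)}$ for every $i$. So $T_n$ is onto, hence invertible.

Now write a basis word as $u\,ij\,w$, where $u=i_1\cdots i_{k-1}$, and put $h=g_{i_1}\cdots g_{i_{k-1}}$. Since $g_ig_j=g_jg_i$, swapping $i$ and $j$ changes only the factors in positions $k,k+1$ of $T_n|u\,ij\,w\rangle$. Call the tensors to the left and right of these positions $\lambda$ and $\mu$. Then
$$T_n\bigl(|u\rangle\otimes\zeta\otimes|w\rangle\bigr)=\lambda\otimes(h\otimes h)F\zeta\otimes\mu
\qquad\text{for all }\zeta\in\operatorname{span}(|ij\rangle,|ji\rangle).$$
This applies both to $\zeta=|ij\rangle$ and to $\zeta=R|ij\rangle$. The two hypotheses give $S(h\otimes h)F=(h\otimes h)FR$, so
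$$S_kT_n|u\,ij\,w\rangle=\lambda\otimes(h\otimes h)FR|ij\rangle\otimes\mu=T_nR_k|u\,ij\,w\rangle.\qquad\square$$

*Proof of Theorem 1.* Apply the lemma with $g_0=I$ and $g_1=g$. The vectors $v_0,v_1$ form a basis because $a^2-b^2=2x\ne0$. The matrix $g\otimes g=x^2\operatorname{diag}(1,-1,-1,1)$ commutes with $S$, by the block form of $S$.

It remains to check that $SF=FR$. With $c=ab$, the vectors $f_{ij}=F|ij\rangle$ are
$$
\begin{aligned}
f_{00}&=v_0\otimes v_0=(1+x,\ c,\ c,\ 1-x),\\
f_{01}&=v_0\otimes v_1=(c,\ 1+x,\ 1-x,\ c),\\
f_{10}&=v_1\otimes gv_0=x\,(c,\ x-1,\ x+1,\ -c),\\
f_{11}&=v_1\otimes gv_1=x\,(1-x,\ -c,\ c,\ -1-x).
\end{aligned}
$$
The matrix $S$ acts by
$$S(p,q,r,s)=\bigl(\alpha(p+s)+xp,\ \ r+\alpha(q-r),\ \ q-\alpha(q-r),\ \ \alpha(p+s)-xs\bigr).$$
Using $2\alpha=1-x^2$, we get
$$
\begin{aligned}
Sf_{00}&=(1+x,\ c,\ c,\ 1-x)&&=f_{00},\\
Sf_{01}&=\bigl((1-x^2+x)c,\ 1-x^3,\ 1+x^3,\ (1-x^2-x)c\bigr)&&=(1-x^2)f_{01}+f_{10},\\
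Sf_{10}&=x\,(xc,\ x+x^2,\ x-x^2,\ xc)&&=x^2f_{01},\\
Sf_{11}&=x\,(x^3-x^2,\ x^2c,\ -x^2c,\ x^3+x^2)&&=-x^2f_{11}.
\end{aligned}
$$
The coefficients on the right are the four columns of $R$. Hence $SF=FR$. $\square$

**Remark.** The vectors $v_0,v_1$ need not be guessed. The operator $S$ has the evident symmetry $Z\otimes Z$, where $Z=\operatorname{diag}(1,-1)$. To imitate the eigenvectors $|00\rangle$ and $|11\rangle$ of $R$, one looks for an eigenvector $v_0\otimes v_0$ of $S$ with eigenvalue $1$, and an eigenvector $v_1\otimes Zv_1$ with eigenvalue $-x^2$. The corner $2\times2$ block of $S$ then gives $a^2:b^2=(1+x):(1-x)$.

## 3. The classification in rank two

A rank-two operator is *charge-conserving with glue* (CCwg) if it never increases the number of $1$'s in a basis word [AMR]. Equivalently, it has the shape
$$\begin{pmatrix}*&*&*&*\\0&*&*&*\\0&*&*&*\\0&0&0&*\end{pmatrix}.$$
The *Ising solution* is
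$$E=\frac1{\sqrt2}\,(I\otimes I+W\otimes X),\qquad W=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad X=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

Martin and Rowell use their main result to show that, up to scalars and transpose, $E$ represents the only $\infty$-equivalence class in rank two with no CCwg member [MR, Theorem 4.2]. We prove this in the following form.

**Theorem 2.** *Every rank-two YBO $M$ has exactly one of the following properties.*

- **(A)** *$M$ is $\infty$-equivalent to a CCwg YBO.*
- **(B)** *$M$ is locally equivalent to a nonzero scalar multiple of $E$.*

As in [MR], we start from the published list of rank-two solutions. This is the only outside result used in this paper. Let $P$ denote the flip of $V\otimes V$.

**Hietarinta's classification** ([Hie]; the list is reproduced in braid form in [MSPK, §2]). *Every rank-two YBO can be carried into one of eleven families by a sequence of the operations*
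$$M\mapsto\kappa\,(Q\otimes Q)M(Q\otimes Q)^{-1},\qquad M\mapsto M^{\mathsf T},\qquad M\mapsto PMP,\tag{2}$$
*where $\kappa\in\mathbb C^\times$ and $Q\in GL_2(\mathbb C)$. Eight of the families consist of matrices of CCwg shape. Up to scalars, the other three are $E$, the operators $S(x)$ with $x\ne0$, and*
$$H=\begin{pmatrix}0&0&0&p\\0&r&0&0\\0&0&r&0\\q&0&0&0\end{pmatrix},\qquad pqr\ne0 .$$

*Proof of Theorem 2.*

**The properties exclude each other.** If $G$ is CCwg, then $|000\rangle$ is a common eigenvector of $G_1$ and $G_2$. A common eigenvector of $E_1$ and $E_2$ would be a common eigenvector of $W\otimes X\otimes I$ and $I\otimes W\otimes X$. These two operators are invertible and anticommute, so they have none.

**Every listed operator has one of the properties.** This is trivial for the eight CCwg families and for $E$. For $S(x)$ it is Theorem 1.

For $H$ it is known [AMR], and it also follows from the lemma. Choose $s,t$ with $s^2=q$ and $t^2=p$, and take
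$$v_i=|i\rangle,\qquad g_0=g_1=\gamma=\begin{pmatrix}0&t\\s&0\end{pmatrix}.$$
Both $H$ and $\gamma\otimes\gamma$ preserve the planes $\operatorname{span}(|00\rangle,|11\rangle)$ and $\operatorname{span}(|01\rangle,|10\rangle)$. They agree on the first plane, and $H$ is scalar on the second, so they commute. The map $F=I\otimes\gamma$ exchanges the two planes, so $F^{-1}HF$ is charge-conserving. By the lemma, $F^{-1}HF$ is a YBO that is $\infty$-equivalent to $H$.

**The operations (2) preserve each property.** This is clear for the first operation.

For (A), let $M$ be $\infty$-equivalent to a CCwg YBO $G$. Transposing the intertwining relations shows that $M^{\mathsf T}$ is $\infty$-equivalent to $G^{\mathsf T}$, and hence to the CCwg operator $(X\otimes X)G^{\mathsf T}(X\otimes X)$. Reversing the order of the tensor factors shows that $PMP$ is $\infty$-equivalent to the CCwg operator $PGP$.

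For (B), it suffices to show that $E^{\mathsf T}$ and $PEP$ are locally equivalent to $E$. Since $XWX=-W=W^{\mathsf T}$, we have $E^{\mathsf T}=(X\otimes X)E(X\otimes X)$. Conjugation by $Q=\operatorname{diag}(1,i)$ sends $W$ to $-iX$ and $X$ to $-iW$. Therefore $PEP=(Q\otimes Q)E^{\mathsf T}(Q\otimes Q)^{-1}$.

The inverse of each operation in (2) is again such an operation, so Hietarinta's classification completes the proof. $\square$

The ten families other than $E$ all have property (A), and so do their nonzero scalar multiples and transposes. Hence none of these operators is $\infty$-equivalent to $E$. This recovers [MR, Proposition 4.1] as well, without the comparison of spectra and traces used there.

## References

- **[AMR]** S. Almateari, P. P. Martin and E. C. Rowell, *On higher representation theory via categories of type charge-conserving-with-glue*, arXiv:2601.18452 (2026).
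- **[Bax]** R. J. Baxter, *Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain. II. Equivalence to a generalized ice-type lattice model*, Ann. Physics 76 (1973), 25–47.
- **[DS]** A. Doikou and A. Smoktunowicz, *Set-theoretic Yang–Baxter & reflection equations and quantum group symmetries*, Lett. Math. Phys. 111 (2021).
- **[ESS]** P. Etingof, T. Schedler and A. Soloviev, *Set-theoretical solutions to the quantum Yang–Baxter equation*, Duke Math. J. 100 (1999), 169–209.
- **[Hie]** J. Hietarinta, *All solutions to the constant quantum Yang–Baxter equation in two dimensions*, Phys. Lett. A 165 (1992), 245–251.
- **[Hin]** H. Hinrichsen, *A generalized duality transformation of the anisotropic XY chain in a magnetic field*, arXiv:cond-mat/9310055 (1993).
- **[LV]** V. Lebed and L. Vendramin, *Homology of left non-degenerate set-theoretic solutions to the Yang–Baxter equation*, arXiv:1509.07067 (2015), §6.
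- **[MR]** P. P. Martin and E. C. Rowell, *Notions of equivalence among constant Yang–Baxter operators: to ∞-equivalence and beyond*, arXiv:2609.38290 (2026).
- **[MSPK]** S. Maity, V. K. Singh, P. Padmanabhan and V. Korepin, *Algebraic classification of Hietarinta's solutions of Yang–Baxter equations: invertible 4×4 operators*, J. High Energy Phys. 2024, no. 12, 67; arXiv:2409.05375.
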